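\documentclass[12pt,a4paper]{article}
\usepackage{a4wide}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,bbm,enumitem}

\newcommand{\GG}{\mathbb{G}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\whG}{\widehat{\GG}}
\newcommand{\vp}{\varphi}
\newcommand{\hvp}{\widehat{\vp}}
\newcommand{\hpsi}{\widehat{\psi}}
\newcommand{\hd}{\hat{\delta}}
\newcommand{\hD}{\widehat{\Delta}}
\newcommand{\I}{\mathbbm{1}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\W}{\mathrm{W}}
\newcommand{\mf}{\mathfrak}
\newcommand{\mc}{\mathcal}
\newcommand{\Linf}{\mathrm{L}^{\infty}(\GG)}
\newcommand{\Linfd}{\mathrm{L}^{\infty}(\whG)}
\newcommand{\LdG}{\mathrm{L}^{2}(\GG)}
\newcommand{\SUq}{\mathrm{SU}_q(2)}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\Irr}{Irr}

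\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Traces and modular properties of\\ locally compact quantum groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We extend Krajczok's diagram of implications between modular properties of type I quantum groups to all locally compact quantum groups, and we find every relation between his conditions. We then show that the type of the group von Neumann algebra alone can force these conditions. If $\Linfd$ has a non-zero finite type I summand, then $\GG$ is unimodular. If it is subhomogeneous, then the Haar integrals on $\whG$ are tracial. We also prove that a second countable compact quantum group which is not of Kac type has only countably many inner scaling automorphisms.
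\end{abstract}

\section{Introduction}
One can often tell that the Haar integral of a compact quantum group is a trace without computing it. It is enough to know that the von Neumann algebra is a finite factor (\cite[Remark A.2]{Soltan}, see also \cite{Fima}), or that the irreducible representations have bounded dimension (\cite{KSdegree}). In the second countable case it is also enough that all scaling automorphisms are inner. This was conjectured in \cite{KSinv} and recently proved by Krajczok (\cite{KScaling}).

For locally compact quantum groups the Kac property splits into several inequivalent ones: each of $\GG,\whG$ may be unimodular, have a central modular element, or have tracial Haar integrals. Assuming that $\GG$ is second countable and type I, Krajczok expressed these properties through the operators $D_\pi,E_\pi$ of Desmedt's Plancherel theorem (\cite{Desmedt}) and obtained a diagram of implications between twelve conditions (\cite[Theorem 6.4]{KMod}). Related invariants of general quantum groups are studied in \cite{KSinv}, and a weakening of unimodularity in \cite{GHN}. The twelve conditions all refer to the modular data. For a classical group there is also a criterion which does not: if the group von Neumann algebra has a non-zero finite part, then the group has a compact conjugation invariant neighbourhood of the unit, hence is unimodular (\cite{Taylor}, see also \cite[Section 15.C]{BH}).

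Our main result, Theorem \ref{main}, strengthens \cite[Theorem 6.4]{KMod} in two ways. First, it holds for every locally compact quantum group and contains all relations between the twelve conditions. This part is elementary. Second, it adds conditions which involve only the von Neumann algebra $\Linfd$. We prove that a non-zero finite type I summand makes $\GG$ unimodular, and that subhomogeneity makes the Haar integrals on $\whG$ tracial. For type I groups the first statement says that $\GG$ is unimodular as soon as finite dimensional representations carry positive Plancherel measure. In \cite[Corollary 5.7]{KMod} this hypothesis was only shown to imply that the scaling constant is $1$. As a consequence, the admissibility assumption in the two coamenability criteria of \cite{KCoam} is redundant. The second statement extends the main theorem of \cite{KSdegree} from compact to all locally compact quantum groups, with a different proof.

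It is natural to ask whether any normal tracial state on $\Linfd$ makes $\GG$ unimodular. We prove this when $\GG$ is type I, when one of the twelve conditions holds, and when the trace has finite quantum dimension. We do not settle the remaining case, which concerns summands of type $\mathrm{II}_1$ (Remark \ref{open}).

Sections \ref{secnot} and \ref{secprel} fix the notation and collect the tools. In Section \ref{sectraces} we study normal traces. Their Fourier transforms are cocommutative, and they take over the role of invariant neighbourhoods. Section \ref{secdegree} treats bounded degree by means of the law of large numbers, and Section \ref{secmain} contains the main theorem. In Section \ref{secinner} we sharpen the theorem of \cite{KScaling}: uncountably many inner scaling automorphisms already force Kac type. The examples of Section \ref{secex} show that the results are sharp.

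\section{Notation}\label{secnot}
By $\GG$ we denote a \textbf{locally compact quantum group} (\cite{KV1,KV2,Daele}), with no countability assumption unless one is stated. Our conventions are those of \cite{KMod}. We write $M=\Linf$, and $\mc{Z}$ is the center of $M$. The symbols $\Delta,\vp,\psi,\tau,R,\delta,\nu,\W$ denote the comultiplication, the left and right \textbf{Haar integral}, the \textbf{scaling group}, the unitary antipode, the \textbf{modular element}, the \textbf{scaling constant} and the Kac--Takesaki operator. Objects of the dual $\whG$ carry hats, and $\hat\nu=\nu^{-1}$. The group $\GG$ is \textbf{unimodular} if $\delta=\I$, equivalently $\vp=\psi$. We call $\delta$ \textbf{central} if $\delta^{it}\in\mc{Z}$ for all $t$. An element $x\in\widehat M$ is \textbf{cocommutative} if $\hD(x)=\hD^{\mathrm{op}}(x)$. Such elements form a von Neumann algebra.

The map $\lambda(\omega)=(\omega\otimes\id)\W$ is an injective homomorphism from $M_*$, with the product $\omega\star\omega'=(\omega\otimes\omega')\Delta$, to $\mathrm{C}_0(\whG)$. The slices of $\W$ are $\sigma$-weakly dense in $M$ and $\widehat M$. The groups $\sigma^\vp,\sigma^\psi,\tau$ commute, $\tau$ commutes with $R$, and $\psi=\vp\circ R$. For $s,t\in\RR$ and $\mu\in\widehat M_*$ we have
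\begin{equation}\label{eqW}
\begin{gathered}
(\Delta\otimes\id)\W=\W_{13}\W_{23},\qquad(\id\otimes\hD)\W=\W_{13}\W_{12},\qquad(\tau_t\otimes\hat\tau_t)\W=\W,\\
R\tau_{-i/2}\bigl((\id\otimes\mu)\W\bigr)=(\id\otimes\mu)(\W^*),\qquad
\Delta R=(R\otimes R)\Delta^{\mathrm{op}},\qquad\Delta\tau_t=(\tau_t\otimes\tau_t)\Delta,
\end{gathered}
\end{equation}
\begin{equation}\label{eqdelta}
\begin{gathered}
\sigma^\psi_t=\Ad(\delta^{it})\circ\sigma^\vp_t,\qquad\sigma^\vp_t(\delta^{is})=\nu^{ist}\delta^{is},\qquad\vp\circ\tau_t=\nu^{-t}\vp,\\
\tau_t(\delta^{is})=\delta^{is},\qquad R(\delta^{is})=\delta^{-is},\qquad\Delta(\delta^{is})=\delta^{is}\otimes\delta^{is}.
\end{gathered}
\end{equation}
The modular groups act on $\W$ by
\begin{equation}\label{eqsigma}
(\sigma^\vp_t\otimes\id)\W=(\tau_t\otimes\id)(\W)\,(\I\otimes\hd^{it}),\qquad
(\sigma^\psi_t\otimes\id)\W=(\I\otimes\hd^{it})\,(\tau_{-t}\otimes\id)(\W)
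\end{equation}
(see \cite[Lemma 5.14]{Daele} or the proof of \cite[Lemma 5.3]{KMod}). The first of these formulas, written for $\whG$, reads
\begin{equation}\label{eqhatsigma}
(\id\otimes\sigma^{\hvp}_t)\W=(\delta^{-it}\otimes\I)\,(\tau_{-t}\otimes\id)(\W).
\end{equation}
We need two more facts from \cite[Sections 7, 8]{KV1}. If $\omega\in M_*$ satisfies $|\omega(x^*)|^2\le C\vp(x^*x)$ for all $x\in\mf{N}_\vp$, then $\lambda(\omega)\in\mf{N}_{\hvp}$. If $x\in\mathrm{C}_0(\GG)$ is positive, $\vp(x)<\infty$ and $\xi\in\Dom(\delta^{1/2})$, then
\begin{equation}\label{eqinv}
\vp\bigl((\omega_{\xi}\otimes\id)\Delta(x)\bigr)=\vp(x)\|\xi\|^2,\qquad
\vp\bigl((\id\otimes\omega_{\xi})\Delta(x)\bigr)=\vp(x)\|\delta^{1/2}\xi\|^2,
\end{equation}
where $\omega_\xi$ is the vector functional of $\xi$.

\section{Preliminaries}\label{secprel}
A von Neumann algebra is \textbf{subhomogeneous} if it is a finite direct sum of algebras $\mathrm{M}_m(A)$ with $A$ commutative.

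Suppose for a moment that $\GG$ is second countable and type I, with Plancherel measure $\mu$. By \cite[Proposition 3.4, Theorem 5.4]{KMod} there is an identification
\begin{equation}\label{eqplan}
\Linfd\simeq\int_{\Irr(\GG)}^{\oplus}\mathrm{B}(\mathsf{H}_\pi)\,\mathrm{d}\mu(\pi)
\end{equation}
under which $\sigma^{\hvp}_t$ and $\sigma^{\hpsi}_t$ act in each fibre as $\Ad(D_\pi^{-2it})$ and $\Ad(E_\pi^{-2it})$. This is how our statements translate to the type I setting. The proofs do not use it.

The first lemma is close to \cite[Lemma 6.2]{KMod} and the remark following it.

\begin{lemma}\label{lemuni}
The group $\whG$ is unimodular if and only if $\sigma^\vp_t=\sigma^\psi_{-t}$ for all $t\in\RR$. In this case $\sigma^\vp_t=\tau_t=\Ad(\delta^{-it/2})$.
\end{lemma}

\begin{proof}
If $\hd=\I$, then \eqref{eqsigma} gives $\sigma^\vp_t=\tau_t=\sigma^\psi_{-t}$, and so $\tau_{-2t}=\sigma^\psi_t\sigma^\vp_{-t}=\Ad(\delta^{it})$. For any $\GG$, equation \eqref{eqsigma} gives
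\begin{equation}\label{eqboth}
(\sigma^\vp_t\sigma^\psi_t\otimes\id)\W=(\I\otimes\hd^{it})\,\W\,(\I\otimes\hd^{it}).
\end{equation}
Thus $\sigma^\vp_t\sigma^\psi_t=\id$ implies $\hd^{it}x\hd^{it}=x$ for all $x\in\widehat M$, and we take $x=\I$.
\end{proof}

The second lemma is the quantum form of the argument with an invariant neighbourhood.

\begin{lemma}\label{lemcocomm}
If $\mathrm{C}_0(\whG)$ contains a positive cocommutative element $x$ with $0<\hvp(x)<\infty$, then $\whG$ is unimodular.
\end{lemma}

\begin{proof}
Write \eqref{eqinv} for $\whG$. The two left hand sides coincide, so $\|\hd^{1/2}\xi\|=\|\xi\|$ for all $\xi\in\Dom(\hd^{1/2})$.
\end{proof}

\section{Normal traces and unimodularity}\label{sectraces}
To keep the notation light, in this section and the next one we make assumptions about $M=\Linf$. In Section \ref{secmain} the results are applied to the dual.

Let $\omega$ be a normal tracial state on $M$. Its support $z$ is central. On $Mz$ we have $\vp=\omega(h\,\cdot)$ and $\sigma^\vp_t=\Ad(h^{it})$ for a unique strictly positive operator $h$ affiliated with $Mz$, and the same is true of $\psi$ (\cite[Chapter VIII]{Takesaki}). In particular $\omega$ is invariant under $\sigma^\vp$ and $\sigma^\psi$. The set of normal tracial states is closed under convolution and under composition with $R$.

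\begin{lemma}\label{lemtrace}
Let $\omega$ be a normal tracial state on $M$. Then $\lambda(\omega)$ is cocommutative, $\nu=1$, and $\omega\star\omega$ is $\tau$-invariant.
\end{lemma}

\begin{proof}
Put $a=\lambda(\omega)$. For $\mu_1,\mu_2\in\widehat M_*$ and $x_j=(\id\otimes\mu_j)\W$ we have $(\mu_1\otimes\mu_2)\hD(a)=\omega(x_2x_1)$. This is symmetric in $\mu_1,\mu_2$, so $a$ is cocommutative.

Next, $\omega(\delta^{is})=\omega(\sigma^\vp_t(\delta^{is}))=\nu^{ist}\omega(\delta^{is})$, and $\omega(\delta^{is})\neq0$ for small $s$. Hence $\nu=1$.

Applying $\omega\otimes\id$ to \eqref{eqsigma} gives $a=\hat\tau_{-t}(a)\hd^{it}$ and $a=\hd^{it}\hat\tau_t(a)$ for all $t$, that is
\[
\hat\tau_t(a)=a\hd^{it}=\hd^{-it}a .
\]
Therefore $\hat\tau_t(a^2)=(a\hd^{it})(\hd^{-it}a)=a^2$. As $a^2=\lambda(\omega\star\omega)$ and $\lambda$ is injective, $\omega\star\omega$ is $\tau$-invariant.
\end{proof}

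\begin{definition}
A normal tracial state $\omega$ on $M$ has \textbf{finite quantum dimension} if $\omega(\delta^{1/2})$ and $\omega(\delta^{-1/2})$ are finite.
\end{definition}

If $\GG$ is discrete and $\omega$ is the normalized trace on a matrix block of $M$, both numbers equal the quantum dimension of the block divided by its size.

\begin{lemma}\label{lemtypeI}
Every non-zero finite type I summand of $M$ carries a normal tracial state whose support $z$ is such that $z\log\delta$ is bounded. If $\delta$ is central, the same holds for every non-zero finite summand. Such a state has finite quantum dimension.
\end{lemma}

\begin{proof}
Let $f_k$ be the spectral projection of $\log\delta$ for $[-k,k]$. A finite type I summand contains a summand $Mz_0\simeq\mathrm{M}_m(A)$ with $A$ commutative. Let $\mc{E}$ be its center valued trace. The elements $\mc{E}(f_kz_0)$ increase to $z_0$ and have spectrum in $\frac1m\mathbb{Z}$. So for some $k$ there is a non-zero central projection $z_1\le z_0$ with $\mc{E}(f_kz_1)=z_1$, which means $z_1\le f_k$. Any normal tracial state on $Mz_1$ will do. If $\delta$ is central, it suffices to cut the given summand by $f_k$ for a large $k$.
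\end{proof}

\begin{theorem}\label{thmqdim}
If $\Linf$ has a normal tracial state of finite quantum dimension, then $\whG$ is unimodular.
\end{theorem}

\begin{proof}
Let $\omega_0$ be such a state. By Lemma \ref{lemtrace}, $\nu=1$ and $\omega_1=\omega_0\star\omega_0$ is $\tau$-invariant. Hence $\omega_1\circ R\tau_{-i/2}$ agrees with $\omega_1\circ R$ on $\Dom(\tau_{-i/2})$, and \eqref{eqW} gives $\lambda(\omega_1\circ R)=\lambda(\omega_1)^*$. Put
\[
\omega=\omega_1\star(\omega_1\circ R),\qquad a=\lambda(\omega)=\lambda(\omega_1)\lambda(\omega_1)^* .
\]
Then $\omega$ is a $\tau$-invariant normal tracial state, and it has finite quantum dimension by \eqref{eqdelta}. The element $a\in\mathrm{C}_0(\whG)$ is positive, non-zero and cocommutative. Let $c=\|a\|/2$ and let $q$ be the spectral projection of $a$ for $[c,\infty)$. We will show that $\hvp(q)<\infty$. This suffices, because Lemma \ref{lemcocomm} then applies to $(a-c)_+\le\|a\|q$.

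Let $z$ be the support of $\omega$ and write $\vp=\omega(h\,\cdot)$ on $Mz$. Since $\vp$ and $\omega$ are $\tau$-invariant, so is $h$. Since $\sigma^\vp$ fixes $\delta$, the operators $h$ and $\delta z$ commute strongly. Let $e_n\le z$ be the spectral projection of $h$ for $[1/n,\infty)$. These projections increase to $z$, so we can fix $n$ such that $f=z-e_n$ satisfies
\[
\varepsilon=\omega\bigl(f(\delta^{1/2}+\delta^{-1/2})\bigr)<c .
\]
Write $a=y+r$, where $y=\lambda(\omega(e_n\,\cdot))$ and $r=\lambda(\omega(f\,\cdot))$. For $x\in\mf{N}_\vp$ we have
\[
|\omega(e_nx^*)|^2\le\omega(e_nx^*xe_n)=\omega(xe_nx^*)\le n\,\omega(xhx^*)\le n\,\vp(x^*x),
\]
so $y\in\mf{N}_{\hvp}$. Since $\omega$, $f$ and $\delta$ are $\tau$-invariant, \eqref{eqhatsigma} gives
\[
\sigma^{\hvp}_t(r)=\lambda\bigl(\omega(f\delta^{-it}\,\cdot)\bigr)\qquad(t\in\RR).
\]
By dominated convergence, the map $\zeta\mapsto\omega(f\delta^{-i\zeta}\,\cdot)\in M_*$ is continuous on the strip $|\operatorname{Im}\zeta|\le\frac12$ and holomorphic in its interior. Its norm is at most $\varepsilon$. Hence $r\in\Dom(\sigma^{\hvp}_{i/2})$, and both $\|r\|$ and $\|\sigma^{\hvp}_{i/2}(r)\|$ are at most $\varepsilon$. It follows that $yr^k\in\mf{N}_{\hvp}$ for all $k\ge0$, with
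\[
\|\Lambda_{\hvp}(yr^k)\|=\bigl\|\bigl(J_{\hvp}\,\sigma^{\hvp}_{i/2}(r)^*J_{\hvp}\bigr)^k\Lambda_{\hvp}(y)\bigr\|\le\varepsilon^k\|\Lambda_{\hvp}(y)\| .
\]
Let $b=qa^{-1}$, defined by functional calculus. Then $\|b\|\le1/c$ and $q=ba=by+bqr$. Iterating this equation we obtain
\[
q=\sum_{k=0}^{N-1}b^{k+1}yr^k+b^Nqr^N\qquad(N\in\NN).
\]
The last term has norm at most $(\varepsilon/c)^N$, and $\sum_k\Lambda_{\hvp}(b^{k+1}yr^k)$ converges absolutely. As $\Lambda_{\hvp}$ is closed, $q\in\mf{N}_{\hvp}$.
\end{proof}

When $\hd$ is central, a different argument needs no integrability.

\begin{theorem}\label{thmcentral}
If $\Linf$ has a normal tracial state and $\hd$ is central, then $\whG$ is unimodular.
\end{theorem}

\begin{proof}
Let $\omega$ be the state, $z$ its support and $a=\lambda(\omega)$. There is a strongly continuous path of unitaries $u_t\in M$ with $u_0=\I$ and $\sigma^\vp_t\sigma^\psi_t=\Ad(u_t)$ on $Mz$. Below $u_t$ acts on the first leg, and $\Omega=\omega\otimes\id\otimes\id$. By \eqref{eqboth} and centrality of $\hd$,
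\[
\hD(a)(\hd^{2it}\otimes\I)=\Omega(\W_{13}u_t\W_{12}u_t^*).
\]
Since $\omega$ is a trace, slicing with product functionals shows that $\Omega(\W_{13}v\W_{12})=\Omega(v\W_{12}\W_{13})$ for $v\in M$. Consequently
\[
\hD(a)\bigl((\hd^{2it}-\I)\otimes\I\bigr)=\Omega\bigl(\W_{13}u_t\W_{12}(u_t^*-\I)\bigr)+\Omega\bigl((u_t-\I)\W_{12}\W_{13}\bigr).
\]
Each summand is a slice of a unitary by a functional of norm at most $\omega(|u_t-\I|^2)^{1/2}$. So the left hand side tends to $0$ in norm as $t\to0$.

Let $p\in\widehat M$ be a non-zero central projection. The kernel of the normal $*$-homomorphism $x\mapsto\hD(x)(p\otimes\I)$ is a $\sigma$-weakly closed ideal. By left invariance it contains no non-zero positive element of finite $\hvp$-weight, so it is zero. Thus $\|\hD(a)(p\otimes\I)\|=\|a\|$. Taking for $p$ the spectral projections of $|\hd^{2it}-\I|$, we get
\[
\|a\|\,\|\hd^{2it}-\I\|\le\bigl\|\hD(a)\bigl((\hd^{2it}-\I)\otimes\I\bigr)\bigr\|\xrightarrow[t\to0]{}0 .
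\]
Hence $\log\hd$ is bounded. From $\hD(\log\hd)=\log\hd\otimes\I+\I\otimes\log\hd$ we get $\|\log\hd\|=2\|\log\hd\|$, so $\hd=\I$.
\end{proof}

\section{Representations of bounded degree}\label{secdegree}
For discrete quantum groups, convolution with a quantum trace preserves the center (see \cite{Izumi}). We need the following locally compact version.

\begin{lemma}\label{lemcenter}
Assume that $\whG$ is unimodular. Let $\omega$ be a positive normal tracial functional on $M$ with support $z$, and suppose that $z\log\delta$ is bounded. Then the maps
\[
\bigl(\omega(\delta^{1/2}\,\cdot)\otimes\id\bigr)\Delta\qquad\text{and}\qquad\bigl(\id\otimes\omega(\delta^{-1/2}\,\cdot)\bigr)\Delta
\]
send $\mc{Z}$ into $\mc{Z}$.
\end{lemma}

\begin{proof}
Put $\theta=\omega(\delta^{1/2}\,\cdot)$. Let $w_{jk}\in M$ be the matrix entries of $\W$ with respect to an orthonormal basis of the second leg. By \eqref{eqW} we have $\tau_{-i/2}(w_{jk})=R(w_{kj}^*)$. By Lemma \ref{lemuni}, $\tau_{-i/2}$ acts on $Mz$ as $x\mapsto\delta^{-1/4}x\delta^{1/4}$. Hence $zw_{jk}=z\delta^{1/4}R(w_{kj}^*)\delta^{-1/4}$. For $x\in M$, the trace property and unitarity of $\W$ give
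\[
\sum_j\theta(w_{jk}^*xw_{jl})=\sum_j\omega\bigl(\delta^{1/4}x\delta^{1/4}R(w_{kj}w_{lj}^*)\bigr)=
\begin{cases}\theta(x),&k=l,\\0,&k\neq l.\end{cases}
\]
In other words,
\begin{equation}\label{eqad}
(\theta\otimes\id)\bigl(\W^*(x\otimes\I)\W\bigr)=\theta(x)\I\qquad(x\in M).
\end{equation}
Let $c\in\mc{Z}$ and $c'=(\theta\otimes\id)\Delta(c)$. The operator $\Delta(c)_{12}$ commutes with $(\Delta\otimes\id)\W=\W_{13}\W_{23}$, so
\[
\W_{13}^*\Delta(c)_{12}\W_{13}=\W_{23}\Delta(c)_{12}\W_{23}^* .
\]
Applying $\theta$ to the first leg and using \eqref{eqad}, we get $c'\otimes\I=\W(c'\otimes\I)\W^*$. Thus $c'\in\mc{Z}$. For the second map, apply this to $\omega\circ R$ and conjugate by $R$.
\end{proof}

The lemma yields many states which agree on $\mc{Z}$ but which $\delta$ tells apart. This is possible only in an algebra of large degree.

\begin{proposition}\label{proplln}
Let $\omega$ be a normal tracial state on $M$ with support $z$. Suppose that $\ell=z\log\delta$ is bounded and does not belong to $\mc{Z}$. Then for every $n\in\NN$ there are $n$ mutually orthogonal non-zero projections in $M$ with the same central support.
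\end{proposition}

\begin{proof}
By Theorem \ref{thmqdim}, $\whG$ is unimodular. Let $\mc{E}$ be the center valued trace of $Mz$. For $s\in\RR$ define, computing in $Mz$,
\[
\omega_s=\omega\bigl(\mc{E}(e^{s\ell})^{-1}e^{s\ell}\,\cdot\bigr),\qquad F_s=\mc{E}(e^{s\ell})^{-1}\mc{E}(\ell e^{s\ell}).
\]
Each $\omega_s$ is a state which is faithful on $Mz$ and agrees with $\omega$ on $\mc{Z}$. We have $\omega_s(\ell)=\omega(F_s)$, and differentiation gives
\[
\tfrac{\mathrm{d}}{\mathrm{d}s}\,\omega_s(\ell)=\omega_s\bigl((\ell-F_s)^2\bigr)>0,
\]
because $F_s$ is central and $\ell$ is not. Write $\omega_\pm=\omega_{\pm1/2}$ and $m_\pm=\omega_\pm(\ell)$. Then $d=m_+-m_->0$.

By Lemma \ref{lemcenter}, the maps $L_+=(\omega_+\otimes\id)\Delta$ and $L_-=(\id\otimes\omega_-)\Delta$ preserve $\mc{Z}$. Fix an integer $N>4n^2\|\ell\|^2/d^2$, put $k=nN$ and consider the states
\[
\phi_j=\omega_+^{\star j}\star\omega_-^{\star(k-j)}\qquad(0\le j\le k).
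\]
They all agree on $\mc{Z}$. Indeed, for $c\in\mc{Z}$ and $1\le j\le k$ the element $c'=L_+^{j-1}L_-^{k-j}(c)$ is central, so
\[
\phi_j(c)=\omega_+(c')=\omega_-(c')=\phi_{j-1}(c).
\]

Since $\Delta(\delta^{it})=\delta^{it}\otimes\delta^{it}$, the distribution of $\log\delta$ in the state $\phi_j$ is that of a sum of $k$ independent variables bounded by $\|\ell\|$. Its mean is $km_-+jd$ and its variance is at most $k\|\ell\|^2$. For $1\le r\le n$, let $e_r$ be the spectral projection of $\log\delta$ for the open interval with center $km_-+rNd$ and radius $Nd/2$. These projections are mutually orthogonal. If $c_r$ is the central support of $e_r$, then Chebyshev's inequality gives
\[
\phi_0(\I-c_r)=\phi_{rN}(\I-c_r)\le\phi_{rN}(\I-e_r)\le\frac{4n\|\ell\|^2}{Nd^2}<\frac1n .
\]
Hence $c=c_1\cdots c_n$ is non-zero, and each of $ce_1,\dots,ce_n$ has central support $c$.
\end{proof}

\begin{theorem}\label{thmdegree}
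If $\Linf$ is subhomogeneous, then the Haar integrals on $\GG$ are tracial.
\end{theorem}

\begin{proof}
By Lemma \ref{lemtypeI}, every non-zero central projection dominates the support $z$ of a normal tracial state with $z\log\delta$ bounded. In particular $\whG$ is unimodular, by Theorem \ref{thmqdim}. An algebra $\mathrm{M}_m(A)$ with $A$ commutative contains at most $m$ mutually orthogonal non-zero projections with the same central support. So the conclusion of Proposition \ref{proplln} fails for large $n$, and $z\log\delta\in\mc{Z}$ for every such $z$. These projections have supremum $\I$, so $\delta$ is central. Lemma \ref{lemuni} now gives $\sigma^\psi_{-t}=\sigma^\vp_t=\Ad(\delta^{-it/2})=\id$.
\end{proof}

\section{The diagram of implications}\label{secmain}
We keep the numbering of \cite[Theorem 6.4]{KMod}. There, conditions 1), 2), 7), 8) and 10) are stated in terms of $D_\pi$ and $E_\pi$. By \eqref{eqplan} and \cite[Proposition 5.5]{KMod}, for second countable type I groups they are equivalent to the versions below. Conditions 13)--15) are new.

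\begin{theorem}\label{main}
Let $\GG$ be an arbitrary locally compact quantum group. Consider the following conditions, where $t$ ranges over $\RR$:
\begin{enumerate}[label=\arabic*),itemsep=0pt]
\item $\sigma^{\hvp}_t=\id$,
\item $\sigma^{\hpsi}_t=\id$,
\item $\hvp$ and $\hpsi$ are traces,
\item $\vp$ and $\psi$ are traces,
\item $\hd$ is central,
\item $\GG$ is unimodular,
\item $\sigma^{\hvp}_t=\sigma^{\hpsi}_t$,
\item $\hvp=\hpsi$,
\item $\whG$ is unimodular,
\item $\sigma^{\hvp}_t=\sigma^{\hpsi}_{-t}$,
\item $\delta$ is central,
\item $\sigma^\vp_t=\sigma^\psi_t$,
\item $\Linfd$ has a non-zero finite type I direct summand,
\item $\Linfd$ is subhomogeneous,
\item $\Linfd$ has a normal tracial state.
\end{enumerate}
Then
\[
\begin{array}{ccccc}
14)&\Longrightarrow&13)&\Longrightarrow&15)\\[2pt]
\Downarrow&&\Downarrow&&\\[2pt]
1)\Leftrightarrow2)\Leftrightarrow3)&\Longrightarrow&6)\Leftrightarrow10)&\Longrightarrow&11)\Leftrightarrow12)\\[2pt]
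\Downarrow&&&&\Uparrow\\[2pt]
5)\Leftrightarrow7)&\Longleftarrow&8)\Leftrightarrow9)&\Longleftarrow&4)
\end{array}
\]
and in addition
\[
\begin{aligned}
&5)\text{ and }6)\ \Longrightarrow\ 3),&\qquad&9)\text{ and }11)\ \Longrightarrow\ 4),\\
&5)\text{ and }15)\ \Longrightarrow\ 3),&\qquad&11)\text{ and }15)\ \Longrightarrow\ 6).
\end{aligned}
\]
Each of the fifteen conditions implies $\nu=1$.
\end{theorem}

\begin{proof}
The equivalences $1)\Leftrightarrow2)\Leftrightarrow3)$ follow from $\hpsi=\hvp\circ\hat R$. The first formula of \eqref{eqdelta} gives $11)\Leftrightarrow12)$ and $5)\Leftrightarrow7)$. The equivalence $8)\Leftrightarrow9)$ and the implications $6)\Rightarrow11)$, $9)\Rightarrow5)$ hold by definition. Lemma \ref{lemuni}, applied to $\whG$, gives $6)\Leftrightarrow10)$ and shows that $\sigma^{\hvp}_t=\Ad(\hd^{-it/2})$ under 6). So 5) and 6) together imply 3). Conversely, 3) clearly implies 7) and 10). Exchanging $\GG$ and $\whG$, we see that 4) is equivalent to the conjunction of 9) and 11).

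The implications $14)\Rightarrow13)\Rightarrow15)$ are clear. For the rest we apply Sections \ref{sectraces} and \ref{secdegree} to $\whG$. By Lemma \ref{lemtypeI} and Theorem \ref{thmqdim}, condition 6) follows from 13), and also from 5) and 15) together. In the latter case we get 3) by the previous paragraph. Theorem \ref{thmcentral} shows that 11) and 15) imply 6), and Theorem \ref{thmdegree} gives $14)\Rightarrow3)$.

Finally, every condition implies 5), 11) or 15). Modular automorphisms fix the center, so 5) and 11) each give $\nu=1$ by \eqref{eqdelta}. Condition 15) does so by Lemma \ref{lemtrace}.
\end{proof}

For type I groups, \eqref{eqplan} shows that 13) and 15) coincide, and we obtain the following.

\begin{corollary}\label{cortypeI}
Let $\GG$ be second countable and type I.
\begin{enumerate}[label=\arabic*)]
\item If the finite dimensional irreducible representations form a set of positive Plancherel measure, then $\GG$ is unimodular. Consequently $E_\pi^{it}D_\pi^{it}$ is scalar for almost all $\pi$, including the infinite dimensional ones.
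\item If $\dim\mathsf{H}_\pi$ is essentially bounded, then $D_\pi$ and $E_\pi$ are scalar for almost all $\pi$.
\end{enumerate}
\end{corollary}

A finite dimensional unitary representation $(U_{jk})$ is \textbf{admissible} if the transposed matrix $(U_{kj})$ is invertible. Das, Daws and Salmi proved that all finite dimensional unitary representations of a unimodular locally compact quantum group are admissible (\cite{DDS}). The implication $13)\Rightarrow6)$ therefore gives a new case of the admissibility conjecture.

\begin{corollary}
If $\Linfd$ has a non-zero finite type I summand, then every finite dimensional unitary representation of $\GG$ is admissible.
\end{corollary}

The two theorems in the introduction of \cite{KCoam} give necessary conditions for coamenability of a second countable type I group whose irreducible representations are all finite dimensional. They are shown there to be sufficient when these representations are admissible. By the corollary, this is always the case.

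\begin{remark}\label{open}
We do not know whether 15) alone implies 6). In a counterexample, the finite part of $\Linfd$ would be of type $\mathrm{II}_1$, neither $\delta$ nor $\hd$ would be central, and no normal tracial state on $\Linfd$ would have finite quantum dimension.
\end{remark}

\section{Inner scaling automorphisms}\label{secinner}
For a second countable discrete quantum group, the theorem of \cite{KScaling} adds one more condition equivalent to 3), namely that all scaling automorphisms of the compact dual are inner. We now weaken this condition.

In this section $\GG$ is compact, with Haar integral $h$ and modular group $\sigma$. Let us say that $v\in M$ is an \textbf{$(s,t)$-intertwiner} if $vx=\sigma_s\tau_t(x)v$ for all $x\in M$. A unitary implementing $\tau_t$ is a $(0,t)$-intertwiner.

\begin{theorem}\label{thminner}
Let $\GG$ be a compact quantum group which is not of Kac type. Let $T$ be the set of $t\in\RR$ such that a non-zero $(s,t)$-intertwiner exists for some $s\in\RR$. Then the cardinality of $T$ is at most $\dim\LdG$. In particular, if $\GG$ is second countable, then $\tau_t$ is inner for only countably many $t$.
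\end{theorem}

\begin{proof}
Choose a finite dimensional unitary representation $U$ whose operator $\rho=\rho_U$ is not the identity (\cite[Sections 1.4, 1.7]{NT}). Replacing $U$ by its direct sum with the conjugate, we may assume that $\rho$ and $\rho^{-1}$ have the same eigenvalues with multiplicities. In an eigenbasis of $\rho$,
\[
\sigma_s\tau_t(U_{jk})=\rho_j^{i(s+t)}\rho_k^{i(s-t)}U_{jk}.
\]
Let $g(x)=\Tr(\rho^{1+ix})=\Tr(\rho^{-1-ix})$. Since $g'(0)=\frac i2\Tr\bigl((\rho-\rho^{-1})\log\rho\bigr)\neq0$, the function $g$ is injective on some interval $(-2\varepsilon,2\varepsilon)$.

Let $v$ be an $(s,t)$-intertwiner. We compute $h(U_{jk}vU_{jk}^*)$ in two ways, as is done in \cite{KScaling} for functions of the generator of an implementing group. The intertwining relation and the KMS condition give
\[
\rho_j^{-i(s+t)}\rho_k^{-i(s-t)}h(vU_{jk}U_{jk}^*)=h(U_{jk}vU_{jk}^*)=\rho_j\rho_k\,h(vU_{jk}^*U_{jk}).
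\]
Multiply by $\rho_j^{-1}\rho_k^{i(s-t)}$ and sum over $j,k$. As $U$ is unitary, we get
\[
h(v)\,g(s+t)=h(v)\,g(s-t).
\]
Therefore $h(v)=0$ whenever $|s|,|t|<\varepsilon$ and $t\neq0$.

For each $t\in T$ choose a number $s(t)$ and a non-zero $(s(t),t)$-intertwiner $v_t$. Then $v_{t'}^*v_t$ is an $(s(t)-s(t'),t-t')$-intertwiner. Divide $\RR^2$ into countably many half-open squares of side $\varepsilon$. If $t\neq t'$ and the points $(s(t),t)$, $(s(t'),t')$ lie in the same square, then $h(v_{t'}^*v_t)=0$. So $T$ is a countable union of sets, each indexing an orthogonal family of non-zero vectors in $\LdG$. This space is infinite dimensional because $\GG$ is not of Kac type, and the claim follows.
\end{proof}

\section{Examples}\label{secex}

\subsection{Completeness of the diagram}
Put $\kappa(\GG)=0$ if $\delta=\I$, $\kappa(\GG)=1$ if $\delta$ is central and non-trivial, and $\kappa(\GG)=2$ otherwise. By Theorem \ref{main}, the pair $(\kappa(\GG),\kappa(\whG))$ decides each of the conditions 1)--12), and $\nu=1$ unless this pair is $(2,2)$. The theorem thus leaves ten possibilities.

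\begin{proposition}
Each of the nine pairs occurs for a second countable type I quantum group with $\nu=1$, and the pair $(2,2)$ also occurs for such a group with $\nu\neq1$. Hence every logical relation between the conditions 1)--12) and $\nu=1$ which holds for all second countable type I quantum groups follows from Theorem \ref{main}.
\end{proposition}

\begin{proof}
The trivial group has the pair $(0,0)$. The classical $ax+b$ group, its dual, $\widehat{\SUq}$ and $\SUq$ (with $0<q<1$) have the pairs $(1,0)$, $(0,1)$, $(2,0)$ and $(0,2)$. All of them are second countable and type I, have coamenable duals and satisfy $\nu=1$. These properties pass to direct products. The modular element of $\GG\times\HH$ is $\delta_\GG\otimes\delta_\HH$, so $\kappa(\GG\times\HH)=\max(\kappa(\GG),\kappa(\HH))$, and likewise for the duals. Products of two of the above groups therefore give all nine pairs. For non-real $q$, the dual of the quantum $az+b$ group is second countable and type I, and has $\nu\neq1$ (\cite[Section 7.2]{KMod}).
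\end{proof}

\subsection{The new conditions}
The group $\SUq$ satisfies 13) and not 5), so 14) cannot be replaced by 13) in the implication $14)\Rightarrow3)$. The classical group $\mathrm{SU}(2)$ satisfies 3) and 13), but not 14). The group $\mathrm{SL}(2,\RR)$ satisfies 3) and 6), but not 15), as it is type I and almost all of its irreducible representations are infinite dimensional. So neither vertical arrow starting in the top row of the diagram can be reversed.

Finally, let $\Gamma$ be any subgroup of $\RR$, with the discrete topology. The crossed product of $\mathrm{L}^\infty(\SUq)$ by $\Gamma$, acting through the scaling group, describes a compact quantum group which is not of Kac type and whose scaling automorphism $\tau_t$ is inner for every $t\in\Gamma$ (\cite{KSex}, \cite[Remark 3.1]{KSinv}). Its $\mathrm{L}^2$-space has dimension $\max(\aleph_0,|\Gamma|)$. Thus the bound in Theorem \ref{thminner} is attained for every infinite cardinal up to the continuum.

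\end{document}
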